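\documentclass[journal,12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\vor}{\mathcal{V}}
\newcommand{\snr}{\mathrm{SNR}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}
\title{LDA Lattices over a Fixed Prime Field Approach Capacity Without Dithering at Every SNR}
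\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Voronoi constellations of Low-Density Construction-A (LDA) lattices are known to achieve the capacity of the AWGN channel without dithering when the signal-to-noise ratio (SNR) exceeds $1$, the Tanner graph has large enough degrees, and the prime of Construction A grows faster than the square of the dimension. We show that any degrees $3\le d_v<d_c$ suffice, with a prime that does not depend on the dimension and is polynomial in the inverse of the gap to capacity. The error probability is exponentially small. Column weight $2$ suffices too, provided that the prime grows. The results hold at every positive SNR if the lattice decoder discards the zero codeword of the underlying code. For $\snr\le 1$ a modification of the scheme is unavoidable: we prove that no undithered Voronoi constellations achieve capacity under plain MMSE lattice decoding, even when the output is reduced modulo the shaping lattice.
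\end{abstract}

\section{Introduction}
This paper concerns lattice encoding and decoding on the Additive White Gaussian Noise (AWGN) channel, whose capacity is $\mathbf{C}=\frac12\log(1+\snr)$. After the work of de Buda \cite{deBuda} and Loeliger \cite{Loeliger}, lattice decoding was known to reach the rate $\frac12\log\snr$. Erez and Zamir \cite{EZ} reached $\mathbf{C}$ by combining Voronoi constellations, Minimum Mean Square Error (MMSE) scaling and a random dither; a shorter proof is in \cite{OE}. Ling and Belfiore \cite{LB} dispensed with the dither for $\snr>e$ by means of Gaussian shaping. Campello, Dadush and Ling \cite{CDL} covered every SNR with Gaussian shaping of a shifted lattice.

LDA lattices are obtained by Construction A from non-binary Low-Density Parity-Check codes, and they can be decoded iteratively \cite{LDA}. Di Pietro, Z\'emor and Boutros \cite[Theorem 3]{DZB} proved that their Voronoi constellations achieve capacity without dithering when $\snr>1$. Their theorem needs a prime $p=n^\lambda$ with $\lambda>2$, where $n$ is the dimension, and degrees large enough to ensure strong expansion; its hypotheses force row weights of at least $10$. Vatedka and Kashyap \cite{VK} showed that LDA lattices are good quantizers, which gives capacity with dithering, again for large degrees and $\lambda>2$. The lattices that are simulated look quite different: those reported in \cite{DZB} have degrees $(2,5)$ and $p=11$ in dimensions $1000$ and $10000$.

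There is a known obstacle at low SNR: the scaled channel output is closer to the origin than to the transmitted point \cite[Section VII-A]{DZB}. The need for a dither at low SNR is argued in \cite{Zamir} and in a note quoted in \cite{CDL}, and it is proved in \cite{CDL} for centered Gaussian shaping. For Voronoi constellations, the comparison with the origin does not settle the matter by itself. The decoder may return another point of the correct coset, and the message is then recovered.

\subsection{Original contributions and main features of this paper}
In short form, our result is the following. The \emph{punctured} lattice decoder looks for the nearest lattice point outside $p\Z^n$.

\begin{theorem}\label{thm:light}
Let $3\le d_v<d_c$ and $\snr>0$. For every small $\Delta>0$ and every prime $p\ge\Delta^{-K}$, where $K$ depends only on $d_v,d_c$ and $\snr$, undithered Voronoi constellations of random $(d_v,d_c)$-regular LDA lattices over $\Fp$ reach the rate $\mathbf{C}-\Delta$ with exponentially small error probability under punctured MMSE lattice decoding. If $\snr>1$, the same holds under plain MMSE lattice decoding. If $\snr\le1$, no family of undithered Voronoi constellations achieves capacity under plain MMSE lattice decoding.
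\end{theorem}

The precise statements are Theorems \ref{thm:main} and \ref{thm:converse}. We point out these features:
\begin{itemize}
\item The prime does not depend on $n$. To our knowledge, all previous capacity theorems for LDA lattices, with or without dithering, let it grow polynomially.
\item The degrees can be as small as $(3,4)$. Every pair $(2,d_c)$ with $d_c\ge3$ also works if $p\ge n^\lambda$, where $\lambda>3/2$ for $d_c=3$ and $\lambda>1$ otherwise. Thus all pairs with $d_v\ge2$ and positive design rate are covered. For $d_v=2$, plain lattice decoding of our ensemble fails with a fixed prime (Proposition \ref{prop:two}).
\item The converse applies to arbitrary nested lattices, and it counts any point of the correct coset as a success.
\end{itemize}
We take from \cite{DZB} the labeling of messages by syndromes, the decoding sphere, and the study of the connected components formed by the checks on which two vectors are proportional. The main additions are a sharp count of proportional pairs (Lemma \ref{lem:aligned}) and a polymer expansion that makes the second moment method work over a fixed field (Lemma \ref{lem:norm}).

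\subsection{Structure of the paper}
Section \ref{sec:def} gives the definitions. Sections \ref{sec:graphs} and \ref{sec:lemmas} collect the tools, whose proofs are in the appendices. Section \ref{sec:ensemble} defines the ensemble, Section \ref{sec:overview} outlines the proof, and Section \ref{sec:proof} carries it out. Section \ref{sec:converse} contains the impossibility results and Section \ref{sec:concl} concludes.

\subsection{Notation}
Logarithms are natural and congruences between integers are modulo $p$. We fix $2\le d_v<d_c$ and put
\[
\beta=d_v/d_c,\qquad m=\beta n,\qquad L=p^\beta,\qquad D=d_vd_c,
\]
so that $L^n=p^m$. The dimension $n$ tends to infinity along the values for which $m$ is an integer. The letters $c$ and $K$ denote positive constants that may change from line to line. They never depend on $n$, $p$ or $\Delta$. The prime $p$ is always larger than a suitable constant. We write $f\preceq g$ if $f\le\exp(Knp^{-c}+o(n))\,g$. The law on $\Z$ proportional to $e^{-a^2/2t}$ is denoted $\gamma_t$.

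\section{Lattices and lattice codes for the AWGN channel}\label{sec:def}
The channel output is $\y=\x+\w$, where $\w$ has i.i.d.\ $\mathcal N(0,\sigma^2)$ coordinates. Messages are equiprobable, the power constraint is $\E\|\x\|^2\le nP$, and $\snr=P/\sigma^2$. For a full-rank lattice $\Lambda$, let $\vor(\Lambda)$ be its closed Voronoi region and $Q_\Lambda(\y)$ a point of $\Lambda$ nearest to $\y$.

\begin{definition}[Voronoi constellation]
Let $\Lambda\subseteq\Lambda_f$ be lattices, called the shaping and the fine lattice. A \emph{Voronoi constellation} consists of one point of minimum norm from each coset of $\Lambda$ in $\Lambda_f$. Its rate is $\frac1n\log|\Lambda_f/\Lambda|$.
\end{definition}

\begin{definition}[Lattice decoders]
The \emph{plain lattice decoder} with scaling $\alpha$ returns $\hat\x=Q_{\Lambda_f}(\alpha\y)$. If $p\Z^n\subseteq\Lambda$, the \emph{punctured lattice decoder} returns a point $\hat\x$ of $\Lambda_f\smallsetminus p\Z^n$ nearest to $\alpha\y$. An error occurs when $\hat\x-\x\notin\Lambda$. \emph{MMSE} decoding means that $\alpha$ is the Wiener coefficient $P/(P+\sigma^2)$.
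\end{definition}

We will treat all scalings at once. Put
\[
\sigma_\alpha^2=(1-\alpha)^2P+\alpha^2\sigma^2,\qquad R_\alpha=\tfrac12\log(P/\sigma_\alpha^2).
\]
For the Wiener coefficient, $R_\alpha=\mathbf{C}$, and $\alpha>1/2$ if and only if $\snr>1$.

\section{Expansion properties of bipartite graphs}\label{sec:graphs}
Let $\mathcal G$ be a simple bipartite graph with a set $V$ of $n$ variables of degree $d_v$ and a set $U$ of $m$ checks of degree $d_c$. The neighborhood of a set $S$ is $N(S)$. Two vertices on the same side are \emph{adjacent} if they have a common neighbor. Connected subsets and components of subsets of $U$ or $V$ refer to this adjacency. Distinct components have disjoint neighborhoods, and a vertex lies in at most $(eD)^t$ connected sets of size $t$. For $T\subseteq U$ let
\[
b(T)=\beta|N(T)|-|T| .
\]
This quantity is additive over components, and $0\le b(T)\le m-|T|$.

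Put $\theta_0=(\sqrt{d_v-1}+\sqrt{d_c-1})/\sqrt{d_vd_c}<1$ and $\eta=(1-\theta_0^2)/4$. Fix an integer $r\ge d_v/\eta$ such that $\beta\le1-3/r$; in particular $r\ge8$. When $d_v=2$, we first fix
\begin{equation}\label{eq:lambda}
\lambda>\max\Big\{1,\frac1{2(1-\beta)}\Big\}
\end{equation}
and also require $\beta+1/(2\lambda)\le1-5/r$.

\begin{definition}[Admissible graphs]
Given $0<\nu\le1/10$, the graph $\mathcal G$ is \emph{admissible} if:
\begin{itemize}
\item[(G1)] $b(T)\ge\eta\min\{|T|,m-|T|\}$ for all $T\subseteq U$;
\item[(G2)] every set $S$ of at most $\nu n$ vertices from one side, of degree $d$, has $|N(S)|\ge(d-1-1/r)|S|$;
\item[(G3)] its girth exceeds $4r$.
\end{itemize}
A set $J\subseteq U$ is \emph{scattered} if its elements are at mutual distance greater than $4r$ in $\mathcal G$.
\end{definition}

A greedy choice gives scattered sets of every size up to $cn$. The next two lemmas are proved in Appendix \ref{app:graphs}.

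\begin{lemma}\label{lem:exist}
There is $\nu>0$ such that a uniformly random $(d_v,d_c)$-biregular graph of girth greater than $4r$ is admissible with probability tending to $1$.
\end{lemma}

We fix such a $\nu$. A \emph{unique neighbor} of a set is a vertex with exactly one neighbor in it.

\begin{lemma}\label{lem:graph}
Let $\mathcal G$ be admissible and $J$ scattered.
\begin{itemize}
\item[(a)] If $S\subseteq V$ and $|S|\le\nu n$, then $|N(S)\smallsetminus J|\ge(1-2/r)|S|$.
\item[(b)] A nonempty $S\subseteq V$ has a unique neighbor outside $J$ if $|S|<r$, or if $d_v\ge3$ and $|S|\le\nu n$.
\item[(c)] If $T\subseteq U$ is connected and $1\le|T|\le m/2$, then $b(T)\ge d_v-1$.
\item[(d)] If $d_v\ge3$, every $T\subseteq U$ with $|T|\le\nu n$ has at least $3|T|/2$ unique neighbors.
\item[(e)] If $T\subseteq U$ and $m-|T|<\eta m/4$, then $T$ has a component $T_0$ with $|T_0|>m/2$ and $n-|N(T_0)|\le 2(m-|T|)/(\eta\beta)$.
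\end{itemize}
\end{lemma}

\section{Some useful lemmas}\label{sec:lemmas}
Given $\x,\z\in\Z^n$, call a check $j$ \emph{aligned} if there is $\mu\in\Fp$ such that $x_i\not\equiv0$ and $z_i\equiv\mu x_i$ for all $i\in N(j)$. Let $A(\x,\z)$ be the set of aligned checks. The multiplier $\mu$ is the same throughout a connected subset of $A(\x,\z)$. Call a law $\pi$ on $\Z^2$ \emph{tame} if $\pi(u,v)\le KL^{-2}\exp(-c(u^2+v^2)/L^2)$.

\begin{lemma}[Aligned checks]\label{lem:aligned}
If the pairs $(x_i,z_i)$ are i.i.d.\ with a tame law, then
\[
\prob\{T\subseteq A(\x,\z)\}\le(K/L)^{|N(T)|}\qquad\text{for every }T\subseteq U.
\]
\end{lemma}

The proof is in Appendix \ref{app:aligned}. For a constant $\tau\in(0,1)$, the lemma and (G1) give
\begin{equation}\label{eq:small}
p^{|T|}\prob\{T\subseteq A(\x,\z)\}\le K^{|T|}p^{-b(T)}\le(Kp^{-\eta\tau})^{|T|}\qquad\text{if }|T|\le(1-\tau)m.
\end{equation}

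The second lemma is a standard fact about polymer models \cite{KP,SS}; see \cite{JKP} for their use on expanders. Appendix \ref{app:polymer} recalls the proof.

\begin{lemma}[Polymer bound]\label{lem:polymer}
Let real numbers $\xi_T$ with $|\xi_T|\le\zeta^{|T|}$ be given for the nonempty connected $T\subseteq U$. For any other $T$, let $\xi_T$ be the product of the values of its components. If $\zeta$ is smaller than a constant depending on $D$, then $\sum_{T\subseteq U}\xi_T\ge e^{-K\zeta m}$.
\end{lemma}

\section{The random LDA ensemble}\label{sec:ensemble}
Fix an admissible graph and a scattered set $J$. Let $H=(h_{ji})$ be the $m\times n$ matrix whose entries are independent and uniform in $\Fp^*$ on the edges of $\mathcal G$, and zero elsewhere. Let $H_f$ be obtained by deleting the rows in $J$. Our nested LDA lattices are
\[
\Lambda=\{\x\in\Z^n:H\x\equiv\mathbf 0\}\ \subseteq\ \Lambda_f=\{\x\in\Z^n:H_f\x\equiv\mathbf 0\}.
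\]
A message is one of the $M=p^{|J|}$ syndromes $\s\in\Fp^U$ that vanish outside $J$. It is encoded as a shortest solution of $H\x\equiv\s$. This is the scheme of \cite{DZB}, with the regularity imposed on $H$. All row and column weights of $H_f$ are then at most $d_c$ and $d_v$.

Fix $\snr>0$ and $\alpha\in(0,1)$ with $R_\alpha>0$. The gap $\Delta$ lies in $(0,\Delta_0]$, and $\delta=\Delta^3$. Our standing hypotheses are:
\begin{itemize}
\item[(H1)] $p=p(n)$ is a prime with $p\ge\Delta^{-K_0}$ and $\log p=o(n)$. If $d_v=2$, also $p\ge n^\lambda$.
\item[(H2)] $|J|=\lfloor n(R_\alpha-\Delta)/\log p\rfloor$, $\ P=L^2e^{2\delta}/(2\pi e)$ and $\sigma^2=P/\snr$.
\end{itemize}
The value of $P$ is only a normalization, since the lattices can be rescaled. The proof uses a constant $\tau\le\eta\nu/3$, fixed in Step 4 of Lemma \ref{lem:sphere}. The constants $\Delta_0$ and $K_0$ are chosen last, so that each of the finitely many terms $Kp^{-c}$ below is at most $\Delta^8$. Scattered sets of the size required by (H2) then exist.

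We write $\prob_0$ and $\E_0$ for the model in which the edge labels are uniform in the whole of $\Fp$. The density of our ensemble with respect to $\prob_0$ is at most $(1-1/p)^{-d_vn}\preceq1$.

\section{Overview and discussion of the proof}\label{sec:overview}
We must show that most syndromes have a short solution, and that the decoder is rarely misled.

For the first task, the usual second moment is off by an exponential factor when $p$ is fixed, because a positive fraction of the checks have poor labels. We therefore expand the number of solutions as a sum over sets of checks. The sets with only small components form a polymer model, which we bound from below for the given labels. The second moment is applied only to the remainder. Near the poor labels we allow the solution to take any nonzero value modulo $p$. Such places are so rare that the cost in energy is negligible.

For the second task, a competitor $\z$ of the sent point $\x$ either has few aligned checks or nearly all of them. In the first case it behaves as in a random lattice. In the second it is a multiple of $\x$ up to a sparse vector, and only the multiples $\x$ and $\mathbf 0$ can be close to $\alpha\y$. The latter matters only for $\alpha\le1/2$, and puncturing removes it.

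\section{The detailed proof}\label{sec:proof}

\subsection{The norm of a constellation point}
\begin{lemma}\label{lem:norm}
There is an event $\mathcal E$ of probability tending to $1$ such that, for every $\s\in\Fp^U$,
\[
\prob\{\mathcal E\text{ holds and }H\x\equiv\s\text{ has no solution with }\|\x\|^2\le nPe^{-\delta/4}\}\le e^{-c\Delta^6n}.
\]
\end{lemma}

\begin{IEEEproof}
Let $P'=Pe^{-\delta}$, and let $\phi$ be $\gamma_{P'}$ conditioned on $\{0<|a|<p/2\}$. The excluded set has mass at most $K/L$. Let
\[
\T=\{\x:\ |\|\x\|^2-nP'|\le\delta nP'/2\}.
\]
The normalizing constant of $\phi$ is $\sqrt{2\pi P'}(1+O(1/L))$, and $\sqrt{2\pi eP'}=Le^{\delta/2}$. Chernoff's bound and direct substitution give
\begin{equation}\label{eq:typ}
\phi^n(\T^c)\preceq e^{-c\delta^2n},\qquad \phi_{\max}:=\max_{\x\in\T}\phi^n(\x)\preceq L^{-n}e^{-\delta n/4}.
\end{equation}

{\bf Step 1: defective sets.} For $k\in\Fp$ let $\hat\phi(k)=\sum_a\phi(a)e^{2\pi\mathrm{i}ak/p}$ and $\psi(k)=\max\{|\hat\phi(k)|,1/(p-1)\}$. The transform of $\gamma_{P'}$ is positive by Poisson summation, and its mean over $\Fp$ is $\gamma_{P'}(p\Z)\le K/L$. It differs from $\hat\phi$ by at most $K/L$. Hence the mean of $\psi$ is at most $K/L$. Define
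\[
\Phi_T=\sum_{\mathbf a\in(\Fp^*)^T}\ \prod_{i\in N(T)}\psi\Big(\sum_{j\in T}a_jh_{ji}\Big).
\]
Under $\prob_0$, the arguments of $\psi$ in each product are independent and uniform (as in \cite{VK}). Only $d_c|T|$ labels are involved, so
\[
\E[\Phi_T]\le2^{d_c|T|}p^{|T|}(K/L)^{|N(T)|}\le K^{|T|}p^{-b(T)}.
\]

Put $\theta=\beta/4$ if $d_v\ge3$. If $d_v=2$, choose $\theta\in(0,1)$ with $(1-\theta)\lambda>1$. Let $\zeta=p^{-\theta\eta/2}$ and $q=p^{-(1-\theta)(d_v-1)}$. Call $T$ \emph{defective} if it is connected, $1\le|T|\le m/2$, and $\Phi_T>\zeta^{|T|}$. By (G1) and Lemma \ref{lem:graph}(c), such sets satisfy $b(T)\ge(1-\theta)(d_v-1)+\theta\eta|T|$. Markov's inequality gives
\[
\prob\{T\text{ is defective}\}\le q(K\zeta)^{|T|}.
\]
Let $X$ be the sum of the sizes of the defective sets. Counting connected sets, we get $\E[X]\le qm$. The events attached to disjoint sets are independent, so
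\[
\mathrm{Var}(X)\le\sum_{j\in U}\Big(\sum_{T\ni j}|T|\sqrt{\prob\{T\text{ is defective}\}}\Big)^2\le qm.
\]
If $d_v=2$, then $qm\to0$, and we take $\mathcal E=\{X=0\}$. If $d_v\ge3$, we take $\mathcal E=\{X\le mp^{\beta-2}\}$. Here $q\le p^{\beta/2-2}$, so the inequalities of Markov and Chebyshev give $\prob(\mathcal E^c)\le\min\{p^{-\beta/2},4p^{2-\beta}/m\}$. This tends to $0$ for every sequence of primes, as one sees by comparing $p$ with $n^{1/4}$.

Let $W(H)$ be the union of the neighborhoods of the defective sets. On $\mathcal E$ it has at most $d_vnp^{\beta-2}$ elements.

{\bf Step 2: expansion of the number of solutions.} Fix $W\subseteq V$ with $|W|\le d_vnp^{\beta-2}$. Draw $\x$ from $\phi^n$. Obtain $\x^W$ by replacing the coordinates in $W$ with independent uniform elements of $\{0<|a|<p/2\}$. If $\x\in\T$, then
\[
\|\x^W\|^2\le nPe^{-\delta/2}+|W|p^2/4\le nPe^{-\delta/2}+KnL\le nPe^{-\delta/4}.
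\]
Let $\mathbf h_j$ be row $j$ of $H$, and put
\[
g_j(\x)=p\,\one\{\mathbf h_j\x\equiv s_j\}-1,\qquad Z_T(f)=\E_{\x,\x^W}\Big[f(\x)\prod_{j\in T}g_j(\x^W)\Big].
\]
Then
\[
Z:=\sum_{T\subseteq U}Z_T(\one_\T)=p^m\,\prob_{\x,\x^W}\{\x\in\T,\ H\x^W\equiv\s\},
\]
so $Z=0$ if there is no solution of the required norm. Let $\mathcal F$ be the family of sets whose components all have size at most $m/2$, and let $\Xi=\sum_{T\in\mathcal F}Z_T(1)$. We claim that
\begin{equation}\label{eq:Xi}
\Xi\ge e^{-K\zeta m}\qquad\text{if $\mathcal E$ holds and }W=W(H).
\end{equation}
Indeed, $Z_T(1)$ is multiplicative over components. Expanding $g_j$ in nontrivial characters gives
\begin{equation}\label{eq:fourier}
|Z_T(1)|\le\sum_{\mathbf a\in(\Fp^*)^T}\ \prod_{i\in N(T)}\Big|\hat\phi_i\Big(\sum_{j\in T}a_jh_{ji}\Big)\Big|,
\end{equation}
where $\phi_i$ is the law of $x_i^W$. For $i\in W$ and $k\ne0$ we have $|\hat\phi_i(k)|=1/(p-1)$. Thus $|\hat\phi_i|\le\psi$ for all $i$.

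Let $T$ be connected with $|T|\le m/2$. If it is not defective, then $|Z_T(1)|\le\Phi_T\le\zeta^{|T|}$. If it is defective, then $d_v\ge3$, $N(T)\subseteq W$ and $|T|\le X\le\nu n$. Each unique neighbor of $T$ contributes a factor $1/(p-1)$ to every product in \eqref{eq:fourier}. By Lemma \ref{lem:graph}(d), $|Z_T(1)|\le(p-1)^{-|T|/2}\le\zeta^{|T|}$. Lemma \ref{lem:polymer}, with weight $0$ on the connected sets larger than $m/2$, proves \eqref{eq:Xi}.

{\bf Step 3: the remainder.} For fixed $W$ we prove
\begin{equation}\label{eq:rem}
\E_0[(Z-\Xi)^2]\preceq e^{-c\delta^2n}.
\end{equation}
We have $Z-\Xi=\sum_{T\notin\mathcal F}Z_T(\one_\T)-\sum_{T\in\mathcal F}Z_T(\one_{\T^c})$. If $\x$ and $\z$ have no coordinate divisible by $p$, then $\E_0[g_j(\x)]=0$. Moreover, $\E_0[g_j(\x)g_j(\z)]$ vanishes unless $j$ is aligned, and is at most $p$ in absolute value. Since the rows are independent, the terms indexed by distinct $T$ are orthogonal. For $f\ge0$,
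\[
\E_0[Z_T(f)^2]\le p^{|N(W)|}\,\omega_{T\smallsetminus N(W)}(f),\qquad
\omega_T(f):=p^{|T|}\,\E\big[f(\x)f(\z)\one\{T\subseteq A(\x,\z)\}\big],
\]
where $\x,\z$ are independent with law $\phi^n$. By Lemma \ref{lem:graph}(e), every $T\in\mathcal F$ has $|T|\le(1-\tau)m$. Every $T\notin\mathcal F$ has $|T\smallsetminus N(W)|\ge m/3$. As $(2p)^{|N(W)|}\preceq1$, we obtain
\[
\E_0[(Z-\Xi)^2]\preceq\sum_{|T|\le(1-\tau)m}\omega_T(\one_{\T^c})+\sum_{m/3\le|T|\le(1-\tau)m}\omega_T(1)+\sum_{|T|>(1-\tau)m}\omega_T(\one_\T).
\]

The law $\phi\otimes\phi$ is tame. In the first sum, $\omega_T(\one_{\T^c})$ is bounded both by $p^{|T|}\phi^n(\T^c)$ and by \eqref{eq:small}. The geometric mean of these bounds, with weights $u=\eta\tau/3$ and $1-u$, is at most $\phi^n(\T^c)^u(Kp^{-u})^{|T|}$. By \eqref{eq:typ}, the first sum is $\preceq e^{-c\delta^2n}$. By \eqref{eq:small}, the second sum is at most $2^m(Kp^{-\eta\tau})^{m/3}\le e^{-n}$.

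For a term of the third sum, take $T_0$ from Lemma \ref{lem:graph}(e) and put $S=V\smallsetminus N(T_0)$, so that $|S|\le K(m-|T|)$. We have
\[
\omega_T(\one_\T)\le p^{|T|}\phi_{\max}\sum_{\x,\z:\ T\subseteq A(\x,\z)}\ \prod_{i\in V}\sqrt{\phi(x_i)\phi(z_i)}.
\]
The sum splits into a factor over $N(T_0)$ and a factor over $S$. On $N(T_0)$ we have $\z\equiv\mu\x$ for some $\mu\ne0$. Multiplication by $\mu$ permutes the support of $\phi$, so each $\mu$ contributes at most $1$ by the Cauchy--Schwarz inequality. On $S$, the weight $\sqrt{\phi\otimes\phi}$ is at most $KL$ times a tame law. By Lemma \ref{lem:aligned}, the second factor is at most
\[
(KL)^{|S|}(K/L)^{|N(T\smallsetminus T_0)|}\le K^{|S|}L^{n-|N(T)|}.
\]
Together with (G1), this gives
\[
\omega_T(\one_\T)\le p\,\phi_{\max}L^nK^{|S|}p^{-b(T)}\le p\,\phi_{\max}L^n(Kp^{-\eta})^{m-|T|}.
\]
By \eqref{eq:typ}, the third sum is $\preceq e^{-\delta n/4}$. This proves \eqref{eq:rem}.

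{\bf Conclusion.} On the event in the statement, $|Z-\Xi|\ge e^{-K\zeta m}$ for the choice $W=W(H)$. The number of possible sets $W$ is $\preceq1$. A union bound, Markov's inequality and \eqref{eq:rem} show that the event has probability $\preceq e^{-c\delta^2n}$. Since $\delta^2=\Delta^6$, the lemma follows.
\end{IEEEproof}

\subsection{Lattice points in the decoding sphere}
Given $\x$ and $\w$, let $\B$ be the ball with center $\alpha(\x+\w)$ and radius $\rho=\sqrt n\,e^{\Delta/2}\sigma_\alpha$. Call $\vv\in\Z^n$ \emph{light} if it has at most $\nu n$ nonzero coordinates and $\|\vv\|\le K_3L\sqrt n$, where $K_3$ is a constant fixed below. For $\x\in\Lambda_f$, call the pair $(\x,\w)$ \emph{regular} if $\x\in\B\smallsetminus p\Z^n$ and every $\z\in\Lambda_f\cap\B$ satisfies one of the following:
\begin{itemize}
\item $\z-\x$ is light;
\item $\alpha\le1/2$ and $\z$ is light.
\end{itemize}

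\begin{lemma}\label{lem:sphere}
With the sum running over the constellation points with $\|\x\|^2\le nP$,
\[
\E\Big[\frac1M\sum_{\x}\prob_\w\{(\x,\w)\text{ is not regular}\}\Big]\le e^{-c\Delta^2n}.
\]
\end{lemma}

\begin{IEEEproof}
It suffices to work under $\prob_0$. There are at most $M$ constellation points. For each of those in the sum, Gaussian tail bounds give $\prob_\w\{\x\notin\B\}\le2e^{-c\Delta^2n}$. For all other causes of irregularity, we extend the sum to every $\x\in\Lambda_f$ with $\|\x\|^2\le nP$.

Let $V_0=\{i:x_i\equiv0\}$, and let $U_0$ be the set of checks with all their neighbors in $V_0$. Write $\gamma=\gamma_P$. For $\|\x\|^2\le nP$ we have $L^{-n}\preceq e^{\delta n}\gamma^n(\x)$, and therefore
\begin{equation}\label{eq:change}
\frac1M\prob_0\{\x\in\Lambda_f\}\le L^{-n}p^{|U_0|}\preceq e^{\delta n}\gamma^n(\x)\,p^{|U_0|}.
\end{equation}

{\bf Step 1: sparse points.} Suppose that $S=V\smallsetminus V_0$ has at most $\nu n$ elements; this includes $\x\in p\Z^n$. By Lemma \ref{lem:graph}(a) and $\beta\le1-3/r$, we have $\prob_0\{\x\in\Lambda_f\}\le(Lp^{1/r})^{-|S|}$. Let $u=R_\alpha/4$, and bound the indicator of $\|\x\|^2\le nP$ by $e^{un-u\|\x\|^2/P}$. The expected number of such points is at most
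\[
e^{un}\Big(\sum_{a\in p\Z}e^{-ua^2/P}+\frac1{Lp^{1/r}}\sum_{a\in\Z}e^{-ua^2/P}\Big)^n\preceq e^{un}.
\]
As $M\ge e^{2un}$, their contribution is $\preceq e^{-un}$.

{\bf Step 2: points with many zeros.} Now let $n_0<|V_0|<(1-\nu)n$, where $n_0=\Delta^2n/\log p$. Since $N(U_0)\subseteq V_0$, we have $|U_0|\le(1-\nu)m$, and (G1) gives $\beta|V_0|\ge(1+\eta\nu)|U_0|$. Thus $p^{|U_0|}\le(Lp^{-2c_1})^{|V_0|}$ for a constant $c_1>0$. By \eqref{eq:change} and $\gamma(p\Z)\le K/L$, the contribution of these points is
\[
\preceq e^{\delta n}p^{-c_1n_0}\,\E_{\gamma^n}\big[(Lp^{-c_1})^{|V_0|}\big]\le e^{(\delta-c_1\Delta^2)n}(1+Kp^{-c_1})^n\preceq e^{-c\Delta^2n}.
\]
From now on, $|V_0|\le n_0$.

{\bf Step 3: competitors with few aligned checks.} We bound the contribution of the $\z\in\Lambda_f\cap\B$ with $|A(\x,\z)|\le(1-\tau)m$. A check that has no neighbor in $V_0$ is satisfied by both $\x$ and $\z$ with probability $1/p$ if it is aligned, and $1/p^2$ otherwise. Hence
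\[
\frac1M\prob_0\{\x,\z\in\Lambda_f\}\le ML^{-2n}e^{2d_v\Delta^2n}p^{|A(\x,\z)|}.
\]
Let $\varphi_t$ be the $\mathcal N(0,t)$ density. The indicator of $\z\in\B$ is at most $\exp(n/2-n\|\z-\alpha\y\|^2/2\rho^2)$. Averaging over $\w$, with $t=\rho^2/n+\alpha^2\sigma^2$, gives
\[
\prob_\w\{\z\in\B\}\le\Big(\frac{2\pi e\rho^2}n\Big)^{n/2}\prod_i\varphi_t(z_i-\alpha x_i)=L^ne^{(\delta+\Delta/2-R_\alpha)n}\prod_i\varphi_t(z_i-\alpha x_i).
\]
The weights $\gamma(u)\varphi_t(v-\alpha u)$ on $\Z^2$ have total mass $1+O(1/L)$, and their normalization is a tame law. Using $L^{-n}\preceq e^{\delta n}\gamma^n(\x)$, $M\le e^{(R_\alpha-\Delta)n}$ and \eqref{eq:small}, we find a contribution
\[
\preceq e^{(2\delta+2d_v\Delta^2-\Delta/2)n}\sum_{|T|\le(1-\tau)m}p^{|T|}\prob\{T\subseteq A(\x,\z)\}\preceq e^{-\Delta n/4}.
\]

{\bf Step 4: competitors with many aligned checks.} Suppose that $\x,\z\in\B$ and $|A(\x,\z)|>(1-\tau)m$. By Lemma \ref{lem:graph}(e), there is an integer $|\mu|<p/2$ such that $z_i\equiv\mu x_i$ outside a set of at most $2\tau n/\eta\le n/10$ coordinates. We show that $\z$ is of one of the two permitted kinds, unless $(\x,\w)$ lies in an exceptional set. This set will not depend on $H$, and will have probability at most $e^{-cn}$ when $\x$ has law $\gamma^n$. By \eqref{eq:change}, it then contributes $\preceq e^{(\delta+d_v\Delta^2-c)n}$, which completes the proof.

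Since $\|\z\|\le\sqrt{nP}+2\rho$, at least $9n/10$ coordinates of $\z$ satisfy $|z_i|\le K_1L$, for a constant $K_1$. So at least $8n/10$ coordinates of $\x$ lie in
\[
I_\mu=\{a\in\Z:\ \mu a\text{ is congruent to an integer in }[-K_1L,K_1L]\}.
\]
For $\mu\ne0$ put $k=\lfloor2K_1L/|\mu|\rfloor+1$. Then $2K_1L<k|\mu|<p-2K_1L$, so $I_\mu$ and $I_\mu+k$ are disjoint. The total variation distance between $\gamma$ and its shift by $k$ is at most $k\gamma(0)\le Kk/L$. Hence $\gamma(I_\mu)\le6/10$ whenever $|\mu|>K_2$, for a constant $K_2$ independent of $\tau$. By Hoeffding's inequality, all these $\mu$ are excluded outside a set of probability $pe^{-cn}$.

Let $|\mu|\le K_2$ and $\vv=\z-\mu\x$. Then $\|\vv\|\le K_3L\sqrt n$ for a constant $K_3$. At most $K_3^2L^2n/p^2\le\tau n$ coordinates of $\vv$ are nonzero multiples of $p$. So its support $S$ has at most $3\tau n/\eta\le\nu n$ elements, and $\vv$ is light. Since $\z\in\B$,
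\begin{equation}\label{eq:lower}
\sum_{i\notin S}\big((\alpha-\mu)x_i+\alpha w_i\big)^2\le ne^\Delta\sigma_\alpha^2.
\end{equation}
Suppose that $|\alpha-\mu|>1-\alpha$. For fixed $S$, the summands divided by $P$ are i.i.d.\ and nonnegative, with bounded second moment. As $p\to\infty$, their mean tends to $(\alpha-\mu)^2+\alpha^2/\snr$, which exceeds $\sigma_\alpha^2/P$. By the lower-tail Chernoff bound, \eqref{eq:lower} has probability at most $e^{-c_0n}$ for all small $\tau$ and $\Delta$, with $c_0>0$ independent of both. We fix $\tau$ so small that there are at most $e^{c_0n/2}$ sets $S$, and take a union bound over $S$ and $\mu$. The only integers with $|\alpha-\mu|\le1-\alpha$ are $\mu=1$ and, if $\alpha\le1/2$, $\mu=0$. These give the two permitted kinds.
\end{IEEEproof}

\subsection{The proof that capacity is approached}
\begin{theorem}\label{thm:main}
Fix $2\le d_v<d_c$, $\snr>0$ and $\alpha\in(0,1)$ with $R_\alpha>0$. If $d_v=2$, fix $\lambda$ as in \eqref{eq:lambda}. There are $\Delta_0,K_0>0$ such that, for $0<\Delta\le\Delta_0$ and under (H1) and (H2), the ensemble of Section \ref{sec:ensemble} has the following properties with probability tending to $1$:
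\begin{enumerate}
\item The constellation has $p^{|J|}$ points, hence rate $R_\alpha-\Delta-o(1)$, and average power at most $P$.
\item The punctured lattice decoder has average error probability at most $e^{-\Delta^7n}$.
\item If $\alpha>1/2$, so does the plain lattice decoder.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
By Lemma \ref{lem:norm} and Markov's inequality, with probability tending to $1$ all but a fraction $e^{-c\Delta^6n}$ of the messages have a solution with $\|\x\|^2\le nPe^{-\delta/4}$. The messages that have a solution form a subgroup, which contains more than half of all messages. So it contains them all. A shortest solution always has $|x_i|\le p/2$, and $\log p=o(n)$. The average energy is therefore at most $nPe^{-\delta/4}+np^2e^{-c\Delta^6n}\le nP$, which proves 1).

We claim that, with probability tending to $1$, every light vector of $\Lambda_f$ belongs to $p\Z^n$. Let $\vv\in\Lambda_f\smallsetminus p\Z^n$ be light, and let $S$ be a component of $\{i:v_i\not\equiv0\}$. The restriction of $\vv$ to $S$ lies in $\Lambda_f$. As the labels are nonzero, $S$ has no unique neighbor outside $J$. For $d_v\ge3$ this contradicts Lemma \ref{lem:graph}(b). For $d_v=2$ it implies $|S|\ge r$. Moreover, the coordinates of $\vv$ are then at most $K_3L\sqrt n\le K_3p^{1-5/r}$ in absolute value. By Lemma \ref{lem:graph}(a), the expected number of such restrictions is at most
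\[
n\sum_{k\ge r}\big(Kp^{1-5/r}p^{-(1-2/r)}\big)^k\le Knp^{-3}\to0 .
\]
This proves the claim.

By Lemma \ref{lem:sphere} and Markov's inequality, with probability tending to $1$ the constellation also has this property: for a uniform message, $(\x,\w)$ is regular except with probability $e^{-\Delta^7n}$. For a regular pair, the claim gives
\[
\Lambda_f\cap\B\subseteq(\x+p\Z^n)\cup p\Z^n,
\]
and the last set can be omitted if $\alpha>1/2$. Since $\x\in\B\smallsetminus p\Z^n$, both decoders return a point of $\B$. In the situations 2) and 3), this point lies in $\x+p\Z^n\subseteq\x+\Lambda$.
\end{IEEEproof}

The Wiener coefficient gives the positive part of Theorem \ref{thm:light}. Letting $\alpha$ decrease to $1/2$ shows in addition that, for $1/3<\snr\le1$, the plain decoder reaches every rate below $\frac12\log\frac{4\snr}{1+\snr}$. At $\snr=1$ this value is the capacity.

\section{The limits of plain lattice decoding}\label{sec:converse}

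\subsection{Low signal-to-noise ratio}
In this subsection the lattices are arbitrary, $\G$ is a standard Gaussian vector, and $[\y]=\y-Q_\Lambda(\y)$. The next lemma says that if the Voronoi region nearly contains a Gaussian vector, then a wider Gaussian vector cannot be closer to the lattice.

\begin{lemma}\label{lem:sat}
Let $t\ge t_0>0$. If a sequence of lattices satisfies $\E[\dist(\sqrt{t_0}\G,\vor(\Lambda))^2]=o(n)$, then $\E[\dist(\sqrt t\G,\Lambda)^2]\ge nt_0-o(n)$.
\end{lemma}

\begin{IEEEproof}
Fix $0<s<t_1<t_0$ and put $\kappa=\sqrt{t_1/t_0}$. Let $\mathbf U=\sqrt{t_1}\G$, $\vv=Q_\Lambda(\mathbf U)$ and $d=\dist(\mathbf U/\kappa,\vor(\Lambda))$. Every $\y\in\vor(\Lambda)$ has $\langle\y,\vv\rangle\le\|\vv\|^2/2$, so
\[
\frac{\|\vv\|^2}{2\kappa}\le\langle\mathbf U/\kappa,\vv\rangle\le\frac{\|\vv\|^2}2+d\|\vv\|.
\]
Thus $\|\vv\|\le2\kappa d/(1-\kappa)$ and $\E\|\vv\|^2=o(n)$.

Write $\mathbf U=\mathbf A+\mathbf B$, with independent Gaussian summands of variances $t_1-s$ and $s$ per coordinate. The vector $[\mathbf U]=\mathbf A+\mathbf B-\vv$ estimates $\mathbf A$ with mean square error $ns+o(n)$. The Gaussian rate-distortion bound gives
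\[
I(\mathbf A;[\mathbf A+\mathbf B])\ge\frac n2\log\frac{t_1-s}s-o(n).
\]
Let $\mathbf A'$ be a further independent Gaussian vector such that $\mathbf F=\mathbf A+\mathbf A'$ has variance $t$ per coordinate. By data processing and the Gaussian capacity bound,
\begin{align*}
I(\mathbf A;[\mathbf A+\mathbf B])&=I(\mathbf F;[\mathbf F+\mathbf B]\mid\mathbf A')\le I(\mathbf F;[\mathbf F+\mathbf B])\\
&\le I([\mathbf F];[\mathbf F]+\mathbf B)\le\frac n2\log\Big(1+\frac{\E\|[\mathbf F]\|^2}{ns}\Big).
\end{align*}
Hence $\E\|[\mathbf F]\|^2\ge n(t_1-2s)-o(n)$. Let $s\to0$ and $t_1\to t_0$.
\end{IEEEproof}

\begin{theorem}\label{thm:converse}
For every $0<\snr\le1$ there is $\Delta>0$ with the following property. In every dimension $n\ge1/\Delta$, every Voronoi constellation with average power at most $P$ and rate at least $\mathbf{C}-\Delta$ has error probability at least $\Delta$ under plain MMSE lattice decoding.
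\end{theorem}

\begin{IEEEproof}
Normalize $\sigma=1$, so that $P=\snr$ and $\alpha=P/(1+P)$.

First let $P=1$, and fix a nonzero constellation point $\x$. The decoder input $(\x+\w)/2$ has the same law as $\x-(\x+\w)/2$. By the symmetry of $\Lambda_f$, the output lies in $\x+\Lambda$ and in $\Lambda$ with equal probabilities. These events are disjoint, so the error probability given $\x$ is at least $1/2$.

Now let $P<1$. Suppose that a sequence of constellations has $n\to\infty$, rate at least $\mathbf{C}-o(1)$ and vanishing error probability. Let $\X$ be the sent point, $\W$ the noise and $\Y=\X+\W$. By Fano's inequality, $I(\X;\Y)=n\mathbf{C}-o(n)$. The first two steps use known properties of capacity-achieving codes (compare \cite{PV,BS}).

{\bf Step 1: the output is nearly Gaussian.} The relative entropy of $\Y$ with respect to $\sqrt{1+P}\,\G$ is at most $n\mathbf{C}-I(\X;\Y)=o(n)$. Talagrand's inequality \cite{Tal} bounds the squared quadratic Wasserstein distance between them by $2(1+P)$ times this relative entropy. So there is a coupling with
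\begin{equation}\label{eq:couple}
\E\|\Y-\sqrt{1+P}\,\G\|^2=o(n).
\end{equation}
Since $\|\X\|^2=\|\Y\|^2-\|\W\|^2-2\langle\X,\W\rangle$ and $\E|\langle\X,\W\rangle|=O(\sqrt n)$, it follows that
\begin{equation}\label{eq:shell}
\E\big|\|\X\|^2-nP\big|=o(n).
\end{equation}

{\bf Step 2: the Voronoi region is large.} Let $\Y_s=\sqrt s\X+\W$, $\ \mathbf M_s=\E[\X\mid\Y_s]$ and $a_s=\sqrt sP/(1+sP)$. By orthogonality,
\[
\E\|\mathbf M_s-a_s\Y_s\|^2\le\frac{nP}{1+sP}-\E\|\X-\mathbf M_s\|^2 .
\]
The identity $\frac{d}{ds}I(\X;\Y_s)=\frac12\E\|\X-\mathbf M_s\|^2$ of \cite{GSV} shows that the right side has integral $2(n\mathbf{C}-I(\X;\Y))=o(n)$ over $[0,1]$. Hence the left side is $o(n)$ along some sequence $s=s_n\to1$, and then $\E\|\mathbf M_s-\alpha\Y\|^2=o(n)$. But $\mathbf M_s\in\vor(\Lambda)$, because this region is convex and contains the constellation. By \eqref{eq:couple}, the hypothesis of Lemma \ref{lem:sat} holds with $t_0=\alpha^2(1+P)=P^2/(1+P)$.

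The vector $(\W-\X)/2$ has the law of $-\Y/2$, and $(1+P)/4\ge t_0$. So Lemma \ref{lem:sat} and \eqref{eq:couple} give
\begin{equation}\label{eq:far}
\E\big[\dist((\W-\X)/2,\Lambda)^2\big]\ge\frac{nP^2}{1+P}-o(n).
\end{equation}

{\bf Step 3: correct decoding yields a closer lattice point.} Let $\hat\X=Q_{\Lambda_f}(\alpha\Y)$. Comparison with the origin gives $2\alpha\langle\Y,\hat\X\rangle\ge\|\hat\X\|^2$. If decoding succeeds, then $\hat\X-\X\in\Lambda$, and $\|\hat\X\|\ge\|\X\|$ because $\X$ is shortest in its coset. Therefore
\[
\dist((\W-\X)/2,\Lambda)^2\le\|\Y/2-\hat\X\|^2\le\frac{\|\Y\|^2}4-\frac{1-P}{2P}\|\X\|^2 .
\]
If decoding fails, we use the bound $\|\W-\X\|^2/4=\|\Y\|^2/4-\langle\X,\W\rangle$. Taking expectations and using \eqref{eq:shell},
\[
\E\big[\dist((\W-\X)/2,\Lambda)^2\big]\le n\Big(\frac{1+P}4-\frac{1-P}2\Big)+o(n)=\frac{n(3P-1)}4+o(n).
\]
This contradicts \eqref{eq:far}, since
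\[
\frac{P^2}{1+P}-\frac{3P-1}4=\frac{(1-P)^2}{4(1+P)}>0 .
\]
\end{IEEEproof}

\subsection{Column weight two}
\begin{proposition}\label{prop:two}
Let $d_v=2$, and fix $p$, $\snr$, $\alpha>0$ and $R>0$. For all admissible graphs and nonzero labels, a constellation of Section \ref{sec:ensemble} with rate at least $R$ and average power at most $P$ has error probability bounded away from $0$, as $n\to\infty$, under plain lattice decoding.
\end{proposition}

\begin{IEEEproof}
In this proof, constants may depend on $p$ and $R$. Regard the variables as the edges of a graph on $U$, which is connected by (G1). Let $k$ be the least distance in it between two elements of $J$. The balls of radius $\lfloor(k-1)/2\rfloor$ around the elements of $J$ are disjoint, and each has at least $k/2$ vertices. Since $|J|\ge nR/\log p$, the number $k$ is bounded.

Take a path of length $k$ between two elements of $J$. We can give its edges nonzero values that satisfy the interior checks, and the two end checks are then violated. This yields $\vv\in\Lambda_f\smallsetminus\Lambda$ with $\|\vv\|\le p\sqrt k/2$. The decision region of a message is disjoint, up to a null set, from its translate by $\vv$. So the success probability is at most $(1+\epsilon)/2$, where $\epsilon$ is the total variation distance between $\alpha\w$ and $\alpha\w+\vv$. Finally, $e^{nR}$ distinct integer vectors have average power bounded away from $0$. Hence so is $\sigma$, and $\epsilon$ is bounded away from $1$.
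\end{IEEEproof}

\section{Conclusions}\label{sec:concl}
Undithered LDA constellations need neither large degrees nor a growing field to approach capacity. Column weight $3$ suffices over a fixed field, and column weight $2$ over a growing one. Plain MMSE lattice decoding of undithered Voronoi constellations can achieve capacity exactly when $\snr>1$. Removing $p\Z^n$ from the search extends the range to every SNR.

Some questions remain open. Our constants are far too large to explain the simulations with $p=11$, and we prove nothing about iterative decoding. For $d_v=2$ we do not know the slowest possible growth of $p$. Finally, Theorem \ref{thm:converse} concerns the Wiener coefficient; we have not determined the best rate of the plain decoder over all scalings when $\snr<1$.

\appendices
\section{Proofs of Lemmas \ref{lem:exist} and \ref{lem:graph}}\label{app:graphs}
\begin{IEEEproof}[Proof of Lemma \ref{lem:exist}]
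The numbers of short cycles in the configuration model are asymptotically independent Poisson variables (see, e.g., \cite{DZ} for biregular graphs). So the graph is simple and satisfies (G3) with probability bounded away from $0$. It suffices to check that (G1) and (G2) hold with probability tending to $1$ before conditioning on the girth.

Let $\vartheta$ be the second singular value of the biadjacency matrix, divided by $\sqrt{d_vd_c}$. With probability tending to $1$, $\vartheta\le\theta_0+o(1)$ \cite[Theorem 4]{BDH}; for $d_v=2$ this is Friedman's theorem \cite{Fr}. For $t=|T|/m$, Tanner's inequality \cite{Tan} states that $|N(T)|/n\ge t/(\vartheta^2+(1-\vartheta^2)t)$. Hence $b(T)\ge(1-\vartheta^2)t(1-t)m$, which gives (G1).

For (G2), expose one by one the $dk$ edges leaving a set of size $k\le\nu n$. Each meets an already reached vertex with conditional probability at most $Kk/n$. A violation needs more than $(1+1/r)k$ such edges. For small $\nu$, the union bound is
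\[
\sum_{1\le k\le\nu n}(Kn/k)^k\,2^{dk}(Kk/n)^{(1+1/r)k}\le\sum_{1\le k\le\nu n}\big(K(k/n)^{1/r}\big)^k\to0 .
\]
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{lem:graph}]
For (a) and (b) we may assume that $S$ is connected. If $N(S)$ contains several elements of $J$, each has at least $r$ variables of $S$ within distance $2r$, and these sets of variables are disjoint. So $|N(S)\cap J|\le\max\{1,|S|/r\}$.

If $|S|<r$, then $S\cup N(S)$ spans a tree by (G3). It has at least $|S|+1$ checks and at least two leaves, all of which are checks. This gives (a) and (b). If $r\le|S|\le\nu n$, then (a) follows from (G2). The number of unique neighbors is at least $2|N(S)|-d_v|S|\ge(d_v-2-2/r)|S|$, which exceeds $|S|/r$ when $d_v\ge3$. This gives (b). The same count on the other side, with $d_c\ge4$, gives (d).

For (c), use (G1) if $|T|\ge r$. Otherwise $T\cup N(T)$ spans a tree, and $b(T)=(d_v-1)|T|-\beta(|T|-1)\ge d_v-1$.

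For (e), additivity and (G1) show that the components of size at most $m/2$ have total size at most $b(T)/\eta\le(m-|T|)/\eta<m/4$. So there is a component $T_0$ larger than $m/2$, necessarily unique, and $m-|T_0|\le(1+1/\eta)(m-|T|)$. Conclude with $\beta|N(T_0)|\ge|T_0|$.
\end{IEEEproof}

\section{Proof of Lemma \ref{lem:aligned}}\label{app:aligned}
\begin{IEEEproof}
By independence we may assume that $T$ is nonempty and connected. Let $k=|N(T)|\ge d_c$ and $\Gamma_\mu=\{(u,v)\in\Z^2:v\equiv\mu u\}$. The probability is at most $\sum_{\mu\in\Fp}\pi(\Gamma_\mu)^k$.

The lattice $\Gamma_\mu$ has determinant $p$, so its minimum distance $\ell_\mu$ satisfies $\ell_\mu^2\le2p$. Its points lie on parallel lines at distance $p/\ell_\mu$, with spacing $\ell_\mu$ on each line. Summing the Gaussian bound in these two directions,
\[
L\,\pi(\Gamma_\mu)\le\frac KL\Big(1+\frac L{\ell_\mu}\Big)\Big(1+\frac{L\ell_\mu}p\Big)\le K\Big(\frac1L+\frac1{\ell_\mu}+\frac Lp\Big).
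\]
Each of the last three fractions is at most $1$, and $k\ge d_c\ge3$. Hence
\[
L^k\sum_\mu\pi(\Gamma_\mu)^k\le K^k\Big(p^{1-d_v}+\sum_\mu\ell_\mu^{-3}+p^{1+d_v-d_c}\Big).
\]
Both powers of $p$ are at most $1$. A shortest vector of $\Gamma_\mu$ is nonzero modulo $p$, so it determines $\mu$. The middle sum is therefore at most $\sum_{\vv\in\Z^2\smallsetminus\{\mathbf 0\}}\|\vv\|^{-3}<\infty$.
\end{IEEEproof}

\section{Proof of Lemma \ref{lem:polymer}}\label{app:polymer}
\begin{IEEEproof}
For $U'\subseteq U$ let $\Xi(U')=\sum_{T\subseteq U'}\xi_T$, so that $\Xi(\emptyset)=1$. Put $u=\sum_{t\ge1}(eD2^D\zeta)^t$; for small $\zeta$ we have $u\le K\zeta\le1/2$. We show by induction on $|U'|$ that
\[
\Xi(U')\ge(1-u)\,\Xi(U'\smallsetminus\{j\})>0\qquad\text{for all }j\in U'.
\]
Let $T^+$ consist of $T$ and the checks adjacent to it, so that $|T^+|\le D|T|$. Sorting the sets by the component that contains $j$,
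\[
\Xi(U')=\Xi(U'\smallsetminus\{j\})+\sum_{\substack{T\subseteq U'\text{ connected}\\ j\in T}}\xi_T\,\Xi(U'\smallsetminus T^+).
\]
By induction, $0<\Xi(U'\smallsetminus T^+)\le2^{D|T|}\,\Xi(U'\smallsetminus\{j\})$. So the sum is at most $u\,\Xi(U'\smallsetminus\{j\})$ in absolute value. This proves the inequality, and $\Xi(U)\ge(1-u)^m\ge e^{-K\zeta m}$.
\end{IEEEproof}

\end{document}
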